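\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}{\partial}
\newcommand{\ep}{\varepsilon}

\title[Gauss curvature translators with flat sides]
{Regularity and flat sides of Gauss curvature translators by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
K.~Choi, Daskalopoulos and Lee proved that the translator of the Gauss
curvature flow over a bounded convex domain $\Omega\subset\R^2$ is of class
$C^{1,1}_{\mathrm{loc}}$ and has a flat side over each segment of $\bd\Omega$.
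We give a short proof which neither differentiates the equation nor
approximates the domain. The regularity follows from one second difference of
the support function, and the flat sides from one explicit barrier. The
barrier works in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

Under the Gauss curvature flow, a convex surface in $\R^3$ moves along its
inner unit normal $\vec n$ with speed equal to its Gauss curvature $K$. The
motion is a vertical translation with speed $c>0$ exactly when
$K=c\,\langle\vec n,\vec e_3\rangle$. We study the \emph{translators}
\[
\Sigma=\bd\{(x,z):x\in\Omega,\ z\ge u(x)\},
\]
where $\Omega\subset\R^2$ is bounded, open and convex, and $u$ is a convex
solution of
\begin{equation}\label{eq:main}
\begin{cases}
\det D^2u=c\,(1+|Du|^2)^{3/2}&\text{in }\Omega,\\
|Du(x)|\to+\infty&\text{as }x\to\bd\Omega,
\end{cases}
\qquad c=\frac{2\pi}{|\Omega|}.
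\end{equation}
Urbas \cite{Urbas88,Urbas98} showed that every such domain carries a solution,
unique up to an additive constant. As in \cite{CDL}, solutions are smooth
inside $\Omega$.\footnote{Nothing is gained by allowing Alexandrov solutions.
Their Monge--Amp\`ere density lies locally between positive constants, so in
the plane they are strictly convex, and the standard interior theory makes them
smooth; see \cite{Figalli}. We use only $u\in C^2(\Omega)$.}
The issue is whether, and how regularly, $\Sigma$ meets the cylinder
$\bd\Omega\times\R$. Hamilton conjectured that the translator over a square
contains planar pieces of this cylinder. The conjecture was settled by the
following theorem, of which we give a new proof.

\begin{theorem}[Choi--Daskalopoulos--Lee \cite{CDL}]\label{thm:main}
Let $u$ solve \eqref{eq:main} on a bounded open convex set
$\Omega\subset\R^2$.
\begin{enumerate}
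\item[(i)] The surface $\Sigma$ is of class $C^{1,1}_{\mathrm{loc}}$.
\item[(ii)] If $L\subset\bd\Omega$ is an open line segment, then
$\bar u(x_0)=\lim_{x\to x_0}u(x)$ exists and is finite for every $x_0\in L$.
\end{enumerate}
\end{theorem}

In case (ii), $\Sigma$ contains the \emph{flat side}
$\{(x,z):x\in L,\ z\ge\bar u(x)\}$.

\medskip

The flow goes back to Firey \cite{Firey}. For closed surfaces, Hamilton
\cite{Hamilton} found that flat sides persist for a positive time, and Andrews
\cite{Andrews} proved $C^{1,1}$ regularity. The edge of a flat side was studied
by Daskalopoulos--Hamilton \cite{DH} and Daskalopoulos--Lee \cite{DL}. In the
non-compact case, B.~Choi, K.~Choi and Daskalopoulos \cite{CCD} showed that
Urbas's translators are the long-time limits of flows asymptotic to a cylinder.
B.~Choi, K.~Choi and Noh \cite{CCN} constructed a compact ancient flow with
flat sides. Both papers refer to \cite{CDL} for the flat sides of translators,
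and we know of no other proof of Theorem~\ref{thm:main}.

\medskip
\noindent\emph{Discussion of the proof.}
The argument of \cite{CDL} approximates $\Sigma$ by translators over smooth
strictly convex domains. Their curvature is bounded by a Pogorelov-type
computation, and this bound is used to write them as graphs in a horizontal
direction. A sliding barrier built on the Grim Reaper curve then controls the
derivative along $L$. An integral estimate controls the normal derivative at
selected points, and a dyadic iteration bounds the height. We work instead with
the given solution, and prove (i) and (ii) independently, each by a single
comparison.

For (i) we use the support function
$S(p,t)=\sup_{x\in\Omega}(x\cdot p-tu(x))$, as is customary for Minkowski
problems (see \cite{CW} for the non-compact case). The mean curvature of the
graph is $c\,\Delta S(p,1)$, and $\det D_p^2S$ is a multiple of the Poisson
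kernel $t(t^2+|p|^2)^{-3/2}$. Averaging two opposite translates of $S$ of size
$s$ lowers this determinant by a relative amount $O(s^2)$ at worst. For large
$|p|$ the kernel increases with $t$, and raising $t$ by about $s^2$ more than
repairs the loss. Since $S_t=-u$, comparison bounds the curvature by a linear
function of the height.

Combining second differences with the concavity of $\log\det$ is a known
device. See Bedford--Taylor \cite{BT} and, closest to our setting, Caffarelli's
contraction theorem \cite{Caffarelli}. Related Hessian bounds for transport
potentials are due to Kolesnikov \cite{Kolesnikov} for uniform targets on
convex sets, and to Carlier--Figalli--Santambrogio \cite{CFS} and
Ammari--Figalli \cite{AF} for densities with polynomial decay. A uniform bound
on $D_p^2S$ would not suffice here, because $S_{tt}$ must be bounded too. The
shift in $t$ handles all three directions at once.

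For (ii) we compare $u$ with a multiple of $(2-\sqrt y)(1-x^2)^{-2}$, where
$L\subset\{y=0\}$. We need only the inequality $u_{xx}u_{yy}\ge c|u_y|^3$. The
idea of discarding $u_{xy}$ and $u_x$ in this way comes from the integral
estimate in \cite{CDL}. The square root is the known profile at the edge of a
flat side \cite{Hamilton,DH}, and the factor $(1-x^2)^{-2}$ is a barrier of
Keller--Osserman type \cite{Keller,Osserman}.

\medskip
\noindent\emph{Outline.}
Section~\ref{sec:notation} fixes notation and records the identities for $S$.
Part (i) is proved in Section~\ref{sec:reg} and part (ii) in
Section~\ref{sec:flat}. The proofs use only calculus and elementary convexity.

\begin{remark}[Optimal regularity]
As observed in \cite{CDL}, a translator with a flat side is not $C^2$. Here is
a version of their argument. Let $L\subset\{y=0\}$. By (ii) and convexity,
$\int u_{xx}(x,y)\,dx$ over a short interval stays bounded as $y\to0$. Hence
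$u_{xx}$ is bounded along some sequence converging to a point of $L$. With
$W=(1+|Du|^2)^{1/2}$, the smaller principal curvature is at most $u_{xx}/W$,
while $K=c/W$. So the larger one is at least $c/u_{xx}$, and does not tend to
zero at the edge of the flat side.
\end{remark}

\noindent\emph{Higher dimensions.}
It is explained in \cite{CDL} that their construction of flat sides extends to
$\Omega\subset\R^n$ under a symmetry assumption, and that the general case
would need a substitute for the $C^{1,1}$ estimate. Our proof of (ii) uses no
such estimate, and it gives flat sides in every dimension without symmetry. See
Remark~\ref{rmk:higher}.

\section{Notation}\label{sec:notation}

By \eqref{eq:main} we have $D^2u>0$, so $Du:\Omega\to\R^2$ is an injective
local diffeomorphism. The boundary condition makes it proper, and therefore
onto. In particular $u$ attains its minimum. After a translation of $\R^3$ we
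assume
\[
0\in\Omega,\qquad u\ge u(0)=0.
\]

\begin{notation}\label{not:basic}
\leavevmode
\begin{enumerate}
\item $E$ is the closure of the epigraph of $u$, so that $\Sigma=\bd E$.
\item $h(p)=\sup_{x\in\Omega}x\cdot p$. Since $0\in\Omega$, we have
$h(p)\to+\infty$ as $|p|\to\infty$.
\item $v(p)=\sup_{x\in\Omega}(x\cdot p-u(x))$, for $p\in\R^2$, is the Legendre
transform of $u$. At $p=Du(x)$ we have $Dv(p)=x$ and
$D^2v(p)=D^2u(x)^{-1}$.
\item $H$ is the sum of the principal curvatures of the graph of $u$. With
$p=Du(x)$,
\begin{equation}\label{eq:H}
H(x)=\frac{(1+p_2^2)u_{11}-2p_1p_2u_{12}+(1+p_1^2)u_{22}}{(1+|p|^2)^{3/2}}.
\end{equation}
For fixed $p$, this expression is increasing in the matrix $D^2u$.
\end{enumerate}
\end{notation}

\begin{definition}[Support function]
For $\xi=(p,t)\in\R^2\times(0,\infty)$, let
\[
S(\xi)=\sup_{x\in\Omega}\big(x\cdot p-t\,u(x)\big)=t\,v(p/t).
\]
\end{definition}

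The function $S$ is convex and $C^2$, and $S(p,t)\le h(p)$ because $u\ge0$.
Since $D_p^2S=t^{-1}D^2v(p/t)$, equation \eqref{eq:main} becomes
\begin{equation}\label{eq:dual}
\det D_p^2S(\xi)=\frac{t}{c\,|\xi|^3}.
\end{equation}
At $t=1$ we have $S=v$, $S_t=v-p\cdot Dv$ and
$S_{tt}=\sum_{i,j}p_ip_jv_{ij}$. Thus the Laplacian of $S$ in all three
variables is
\[
\Delta S(p,1)=(1+p_1^2)v_{11}+2p_1p_2v_{12}+(1+p_2^2)v_{22}.
\]
Insert $(v_{11},v_{12},v_{22})=(u_{22},-u_{12},u_{11})/\det D^2u$ and compare
with \eqref{eq:H}. We find
\begin{equation}\label{eq:identities}
S_t(p,1)=-u(x),\qquad c\,\Delta S(p,1)=H(x)\qquad\text{at }p=Du(x).
\end{equation}

\section{$C^{1,1}$ regularity}\label{sec:reg}

We first bound the curvature of the graph of $u$, and then pass to the whole
surface. The bound rests on a comparison principle outside the disc
$B=\{p\in\R^2:|p|\le4\}$.

\begin{lemma}[Exterior comparison]\label{lem:comparison}
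Let $w\in C^2(\R^2)$ be convex, with $w-h$ bounded above. Suppose that
$\det D^2w\ge\theta\det D^2v$ outside $B$, for a constant $\theta>1$. Then
\[
w-v\le\max_B\,(w-v)\qquad\text{in }\R^2.
\]
\end{lemma}

\begin{proof}
Let $1<\lambda<\sqrt\theta$ and $\lambda^{-1}<\mu<1$. Since $u$ is bounded on
the compact set $\mu\overline\Omega\subset\Omega$, the definition of $v$ gives
$v\ge\mu h-C$ for some constant $C$. Hence
\[
w-\lambda v\le(1-\lambda\mu)h+C'\to-\infty\qquad\text{as }|p|\to\infty,
\]
and $w-\lambda v$ attains its maximum. At a maximum point
$0\le D^2w\le\lambda D^2v$, so $\det D^2w<\theta\det D^2v$, and the point lies
in $B$. Thus $w-\lambda v\le\max_B(w-\lambda v)$ in $\R^2$. Let
$\lambda\to1$.
\end{proof}

\begin{theorem}[Curvature bound]\label{thm:curvature}
Let $H_0$ be the maximum of $H$ on the compact set
$\{|Du|\le4\}\subset\Omega$. Then
\[
H\le3H_0+6c\,u\qquad\text{in }\Omega.
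\]
\end{theorem}

\begin{proof}
Fix a unit vector $e\in\R^3$ and $s\in(0,1)$. For $p\in\R^2$ set
\[
\xi_\pm=\big(p,\sqrt{1+2s^2}\,\big)\pm se,\qquad
w(p)=\tfrac12\big(S(\xi_+)+S(\xi_-)\big).
\]
The last coordinates $t_\pm$ of $\xi_\pm$ are positive, and
\[
t_+t_-\ge1+s^2,\qquad
|\xi_+||\xi_-|\le\tfrac12\big(|\xi_+|^2+|\xi_-|^2\big)=1+|p|^2+3s^2.
\]
The function $w$ is convex. Also $w-h$ is bounded above, because
$S(\cdot,t)\le h$ and $h$ is Lipschitz. The concavity of $\log\det$ on positive
definite matrices gives
\[
(\det D^2w)^2\ge\det D_p^2S(\xi_+)\,\det D_p^2S(\xi_-).
\]
By \eqref{eq:dual}, it follows that for $|p|\ge4$
\[
\Big(\frac{\det D^2w}{\det D^2v}\Big)^2
\ge t_+t_-\Big(\frac{1+|p|^2}{|\xi_+||\xi_-|}\Big)^3
\ge(1+s^2)\Big(1+\frac{3s^2}{1+|p|^2}\Big)^{-3}
\ge\frac{1+s^2}{(1+s^2/5)^3}.
\]
The last quantity does not depend on $p$, and it exceeds $1$ because
$(1+s^2/5)^3\le1+\frac{91}{125}s^2$. So Lemma~\ref{lem:comparison} yields
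\begin{equation}\label{eq:difference}
w-v\le\max_B\,(w-v).
\end{equation}

Since $\sqrt{1+2s^2}=1+s^2+O(s^4)$, Taylor's formula shows that
\[
\frac{2\,(w-v)(p)}{s^2}\to(S_{ee}+2S_t)(p,1)\qquad\text{as }s\to0,
\]
locally uniformly in $p$. We multiply \eqref{eq:difference} by $2s^{-2}$ and
let $s\to0$. Using \eqref{eq:identities}, $u\ge0$ and $S_{ee}\le\Delta S$, we
obtain at $p=Du(x)$
\[
S_{ee}(p,1)-2u(x)\le\max_{q\in B}\,(S_{ee}+2S_t)(q,1)\le H_0/c.
\]
Summing over an orthonormal basis of vectors $e$ gives
$H/c-6u\le3H_0/c$.
\end{proof}

It remains to reach the points of $\Sigma$ on $\bd\Omega\times\R$. We use
Moreau's regularization \cite{Moreau}, which turns $\Sigma$ into an entire
graph and preserves the curvature bound.

\begin{proof}[Proof of Theorem \ref{thm:main}\,{\rm(i)}]
For $\ep>0$ and $y\in\R^2$ let
\[
u_\ep(y)=\inf_{x\in\Omega}\Big(u(x)+\frac{|y-x|^2}{2\ep}\Big).
\]
The map $x\mapsto y=x+\ep Du(x)$ is a diffeomorphism of $\Omega$ onto $\R^2$,
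for the same reason as $Du$ is. The infimum is attained at the point $x$
corresponding to $y$, which is a critical point of a convex function. Hence
$u_\ep(y)=u(x)+\frac\ep2|Du(x)|^2$, and the chain rule gives
\[
Du_\ep(y)=Du(x),\qquad
0<D^2u_\ep(y)=\big(D^2u(x)^{-1}+\ep I\big)^{-1}\le D^2u(x).
\]
By \eqref{eq:H} and Theorem~\ref{thm:curvature}, the mean curvature of the
graph of $u_\ep$ satisfies
\begin{equation}\label{eq:Heps}
H_\ep(y)\le H(x)\le3H_0+6c\,u_\ep(y).
\end{equation}
The epigraphs $E_\ep$ of $u_\ep$ are closed convex sets containing $E$, and
they decrease as $\ep\downarrow0$. If $(y,z)\in E_\ep$, then $(x,z)\in E$ and
$|y-x|^2\le2\ep z$. Therefore $\bigcap_\ep E_\ep=E$.

Now fix $X\in\Sigma$ and a ball $B_{2r}(Y)\subset E$. Choose Euclidean
coordinates in which $Y$ is the origin and $X$ lies on the negative third axis.
Over the disc $\{|\zeta|<2r\}$, the lower boundaries of $E_\ep$ and $E$ are
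given by convex functions $g_\ep\uparrow g\le0$, with $g(0)=-|X-Y|$. Convexity
gives $2g_\ep(0)\le g_\ep\le0$. So for small $\ep$ the functions $g_\ep$ are
uniformly bounded, and hence uniformly Lipschitz on $\{|\zeta|<r\}$. Their
graphs stay in a bounded part of $\R^3$, where \eqref{eq:Heps} bounds $H_\ep$
uniformly. Thus
\[
0\le D^2g_\ep\le H_\ep\,(1+|Dg_\ep|^2)^{3/2}I\le CI
\qquad\text{on }\{|\zeta|<r\},
\]
with $C$ independent of $\ep$. The limit $g$ is therefore $C^{1,1}$ on this
disc, and its graph is a neighborhood of $X$ in $\Sigma$.
\end{proof}

\section{Existence of flat sides}\label{sec:flat}

This section is independent of Section~\ref{sec:reg}. We now write $(x,y)$ for
a point of $\R^2$, and we fix a constant $\kappa>0$.

\begin{lemma}[Supersolution]\label{lem:barrier}
The function
\[
\varphi(x,y)=(2-\sqrt y\,)f(x),\qquad f(x)=\frac{96}{\kappa\,(1-x^2)^2},
\]
satisfies $\varphi_{xx}\varphi_{yy}<\kappa|\varphi_y|^3$ in
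$(-1,1)\times(0,1)$.
\end{lemma}

\begin{proof}
We have $f''=\frac{96}{\kappa}(4+20x^2)(1-x^2)^{-4}$, so
$0<f''<\frac\kappa4f^2$. Hence
\[
\varphi_{xx}\varphi_{yy}=(2-\sqrt y\,)f''\cdot\frac{f}{4y^{3/2}}
<\frac{\kappa f^3}{8y^{3/2}}=\kappa|\varphi_y|^3.\qedhere
\]
\end{proof}

\begin{theorem}[Height bound]\label{thm:height}
Let $u$ be a convex $C^2$ function with $\det D^2u\ge\kappa|u_y|^3$ on an open
convex set containing $[-1,1]\times(0,2]$. Let $M$ be the maximum of $u$ on
$[-1,1]\times[1,2]$. Then
\[
u\le M+\varphi\qquad\text{in }(-1,1)\times(0,1].
\]
\end{theorem}

\begin{proof}
For $\ep\in(0,1)$, the function $U(x,y)=u(x,y+\ep)$ is $C^2$ on
$[-1,1]\times[0,1]$. Since $\varphi\ge f\to+\infty$ as $|x|\to1$, the
difference $U-\varphi$ attains its maximum over $(-1,1)\times[0,1]$.

A maximum point cannot lie on $\{y=0\}$, because $U$ is Lipschitz while
$\varphi(x,0)-\varphi(x,y)=f(x)\sqrt y$. At an interior maximum point we would
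have
\[
U_y=\varphi_y,\qquad0\le U_{xx}\le\varphi_{xx},\qquad
0\le U_{yy}\le\varphi_{yy},
\]
and so
\[
\kappa|\varphi_y|^3\le\det D^2U\le U_{xx}U_{yy}\le\varphi_{xx}\varphi_{yy},
\]
contrary to Lemma~\ref{lem:barrier}. The maximum is therefore attained on
$\{y=1\}$, where $U-\varphi\le M$. Let $\ep\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,{\rm(ii)}]
By a rigid motion of the plane, we move the given point of $L$ to the origin,
with $L\subset\{y=0\}$ and $\Omega\subset\{y>0\}$. The convex set $\Omega$
contains an open triangle with base $L$, and hence a rectangle
$[-r,r]\times(0,2r]$. After replacing $u$ by $r^{-1}u(rx,ry)$, we may apply
Theorem~\ref{thm:height} with $\kappa=cr^2$. It gives a constant $N$ such that
\[
0\le u\le N\qquad\text{on }[-\tfrac12,\tfrac12]\times(0,1].
\]
Convexity in $x$ now gives $|u(x,y)-u(0,y)|\le2N|x|$ on this set. The function
$u(0,\cdot)$ is convex and bounded on $(0,1]$, so it has a finite limit as
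$y\to0$. Hence $u(x,y)$ converges to that limit as $(x,y)\to(0,0)$ in
$\Omega$.
\end{proof}

\begin{remark}[Flat sides in every dimension]\label{rmk:higher}
Let $n\ge2$, and let $u$ be a convex $C^2$ solution of the translator equation
$\det D^2u=c(1+|Du|^2)^{(n+1)/2}$ on a bounded open convex set
$\Omega\subset\R^n$. \emph{If $\bd\Omega$ contains a relatively open subset $L$
of a hyperplane, then $u$ has a finite limit at every point of $L$.}

To see this, let $x$ range over the unit ball of $\R^{n-1}$, and take
$\varphi=(2-\sqrt y\,)f$ with $f=A(1-|x|^2)^{-2(n-1)}$. Writing $C_n$ for
dimensional constants, we have $0<f_{ii}\le C_nA(1-|x|^2)^{-2n}$. Hence, for
$0<y<1$,
\[
\varphi_{yy}\prod_{i=1}^{n-1}\varphi_{ii}
\le\frac{C_n}{A}\,\frac{f^{n+1}}{y^{3/2}}
\le\frac{2^{n+1}C_n}{A}\,|\varphi_y|^{n+1}.
\]
For large $A$ this is less than $\kappa|\varphi_y|^{n+1}$, where now
$\kappa=cr^n$. The last two proofs then apply, with Hadamard's inequality
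$\det D^2U\le U_{yy}\prod_{i<n}U_{ii}$ in place of
$\det D^2U\le U_{xx}U_{yy}$.
\end{remark}

\end{document}
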